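\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Ebb}{\mathbb E}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Esf}{\mathsf E}
\newcommand{\Usf}{\mathsf U}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SN}{\operatorname{SN}}
\newcommand{\rob}{\operatorname{rob}}
\newcommand{\Cas}{\operatorname{Cas}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Optimal degree of equivariant maps\\ for entanglement detection}
\author{Claude}
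\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bardet, Collins and Sapra proved that unitarily equivariant $t$-positive maps on $M_n(\Cbb)$ detect every bipartite state of Schmidt number larger than $t$. Their proof gives no bound on the representation that is needed. We determine the rate of convergence. The largest robustness of a state that escapes all such maps of tensor degree at most $k$ is, up to absolute constants, $\frac{n-t}{n}\min\{1,n^4/k^2\}$. This holds for all $1\le t<n$ and all $k\ge1$. In particular, degree of order $n^2/\sqrt\epsilon$ is necessary and sufficient to detect all states whose entanglement survives a proportion $\epsilon$ of separable noise.
\end{abstract}

\section{Introduction}

A bipartite density matrix $\rho$ has Schmidt number at most $t$ if and only if $(i\otimes\Phi)(\rho)\ge0$ for every $t$-positive map $\Phi$ \cite{HHH,TH}. This criterion is hard to use. It is difficult to check that a map is $t$-positive, and very many maps are needed, even for robustly entangled states \cite{AS}.

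Symmetry removes the first difficulty, since $t$-positivity of an equivariant map is the positivity of a single block of its Choi matrix \cite{COS}. The main theorem of Bardet, Collins and Sapra \cite[Theorem 5.1]{BCS} shows that nothing is lost in the limit: a state detected by a $t$-positive map is also detected by a unitarily equivariant one. They obtain this map by truncating the regular representation of the unitary group, and they do not estimate where to truncate. Explicit equivariant maps have been studied since, for instance in \cite{BSH}, but we know of no rate of convergence for this hierarchy. Rates are known for other complete criteria, such as symmetric extensions \cite{DPS,NOP,FF} and polynomial witnesses \cite{FBRHF}. See also \cite{CCF} for extensions applied to $t$-block-positivity.

In this article we find the rate. We say that a map has degree at most $k$ if its representation is built from the representations $\overline U^{\otimes a}\otimes U^{\otimes b}$ with $a+b\le k$, with arbitrary multiplicities. Let $\varepsilon_k(n,t)$ be the largest amount of noise needed to bring the Schmidt number down to $t$, among the states on $\Cbb^m\otimes\Cbb^n$, $m\ge1$, that no $t$-positive map of degree at most $k$ detects. The result of \cite{BCS} is that the corresponding quantity for each fixed $m$ tends to zero. Our main result, Theorem \ref{main}, is
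\[
\varepsilon_k(n,t)\asymp\frac{n-t}{n}\,\min\Big\{1,\frac{n^4}{k^2}\Big\}\qquad(1\le t<n,\ k\ge1).
\]

The upper bound has two parts. The bound $n^4/k^2$ combines the construction of \cite{BCS} with the optimal accuracy of estimating a unitary from $k$ uses, which is known \cite{YRC,HKOT,YKSQM}. To gain the factor $(n-t)/n$, we deform that construction along a flow that almost preserves $t$-positivity.

The lower bound is the main difficulty. It does not follow from the bounds for unitary estimation, because an equivariant map need not come from an estimator. We prove an uncertainty principle between the map and the resolvent of the generators of its representation. We then apply it to three families of states. One uses large random matrices, in the spirit of Junge and Pisier \cite{JP}. Another uses the rigid maps of Woronowicz \cite{Wo} and of Ha and Kye \cite{HK}.

Section \ref{s2} contains the definitions. In Section \ref{s3} we approximate $t$-positive maps by equivariant ones. Section \ref{s4} contains the resolvent estimates. We state and prove the main theorem in Section \ref{s5}.

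\section{Equivariant maps of bounded degree: definitions and properties}\label{s2}

\subsection{Notations and definitions}

We write $M_n=M_n(\Cbb)$, with matrix units $e_{ij}$, identity map $i_n$ and unitary group $\Ucal_n$. Inner products are antilinear in the first variable, and $A[\xi]=\la\xi,A\xi\ra$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide absolute constants only. For a block matrix $Z=\sum e_{ij}\otimes Z_{ij}$ we put $Z^\Gamma=\sum e_{ij}\otimes Z_{ji}$ and $\Tr_nZ=\sum Z_{ii}$.

For a map $\Phi:M_n\to\mathcal B(H)$, let $\Phi_{ij}=\Phi(e_{ij})$ and let $C_\Phi=\sum e_{ij}\otimes\Phi_{ij}$ be its Choi matrix. The map is $t$-positive if and only if $C_\Phi\ge0$ on $V\otimes H$ for every subspace $V\subset\Cbb^n$ of dimension $t$.

\begin{defn}
A unitary representation $\pi$ of $\Ucal_n$ has \emph{degree at most $k$} if each of its irreducible constituents occurs in some $\overline U^{\otimes a}\otimes U^{\otimes b}$ with $a+b\le k$. Equivalently, its highest weights satisfy $\sum_i|\lambda_i|\le k$. A map $\Phi:M_n\to\mathcal B(H)$, $\dim H<\infty$, is \emph{equivariant of degree at most $k$} if, for such a representation on $H$,
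\[\Phi(UXU^*)=\pi(U)\Phi(X)\pi(U)^*\qquad(U\in\Ucal_n,\ X\in M_n).\]
It is \emph{$(a,b)$-unitarily equivariant} if $\pi(U)=\overline U^{\otimes a}\otimes U^{\otimes b}$.
\end{defn}

Restriction to a corner of $M_n$ does not increase the degree. The operator $\Phi(1)$ commutes with $\pi$. Hence a positive equivariant map can be made unital, by conjugating with $\Phi(1)^{-1/2}$ on its support, without changing the states it detects. We denote by $\Fcal_k\subset L^2(\Ucal_n)$ the sum of the isotypic components of degree at most $k$ of the left regular representation.

\subsection{Properties of equivariant maps}

If $P$ is a uniformly random projection of rank $t<n$, then
\begin{equation}\label{avg}
\Ebb\,PXP=\beta\,(t'X+\Tr(X)1),\qquad\beta=\frac{t(n-t)}{n(n^2-1)},\quad t'=\frac{nt-1}{n-t}\ge t .
\end{equation}
Applying this to $C_\Phi$, and with $t=1$ to $C_\Phi^\Gamma$, we see that every $t$-positive map satisfies
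\begin{equation}\label{psd}
tC_\Phi+\Phi(1)\ge0,\qquad C_\Phi^\Gamma+\Phi(1)\ge0 .
\end{equation}

Let $E_{ij}=d\pi(e_{ij})$ and $\Esf=\sum e_{ij}\otimes E_{ij}$. The matrix $\Esf$ is self-adjoint and commutes with $\overline U\otimes\pi(U)$. A map is equivariant if and only if $C_\Phi$ commutes with $\overline U\otimes\pi(U)$ \cite[Theorem 3.1]{BCS}. In that case
\begin{equation}\label{cov}
[E_{ij},\Phi_{ab}]=\delta_{ja}\Phi_{ib}-\delta_{bi}\Phi_{aj}.
\end{equation}
The Casimir operator $\Cas=\sum E_{ij}E_{ji}$ acts on the irreducible module $V_\lambda$ as $\sum\ell_i^2$ minus a constant, where $\ell_i=\lambda_i+\frac{n+1}2-i$. The Casimir operator of $\overline U\otimes\pi$ is
\begin{equation}\label{cas}
\Cas'=\Cas-2\Esf+n .
\end{equation}
So $\Esf$ equals $\ell_i+\frac{n-1}2$ on the component $V_{\lambda-e_i}$ of $\Cbb^n\otimes V_\lambda$.

\begin{lemma}\label{trace}
If $\pi$ has degree at most $k$, then $\Tr_n|\Esf|\le k+2n^2$.
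\end{lemma}
\begin{proof}
On $\overline U^{\otimes a}\otimes U^{\otimes b}$ we have $\Esf=\Esf_+-\Esf_-$. Here $\Esf_+\ge0$ is a sum of $b$ unnormalized Bell projections and $\Esf_-$ is a sum of $a$ flips. The latter is a Jucys--Murphy element, so $\Esf_-+n\ge0$. Also $\Tr_n\Esf_+=b$ and $\Tr_n(\Esf_-+n)=a+n^2$. Hence the restriction of $\Esf=\Esf_+-(\Esf_-+n)+n$ to $\Cbb^n\otimes V_\lambda$ has trace norm at most $(a+b+2n^2)\dim V_\lambda$. By Schur's lemma, $\Tr_n|\Esf|$ is scalar on $V_\lambda$.
\end{proof}

\section{Approximation of $t$-positive maps by equivariant maps}\label{s3}

In this section $k\ge525n^2$, and we put $q=\lfloor k/21n^2\rfloor\ge25$, $\tau=1/(nq^2)$ and $\Lambda=10nq$. Let $\Fcal\subset\Fcal_k$ be the sum of the isotypic components with $\|\ell\|_\infty\le2\Lambda$. On $\Cbb^n\otimes\Fcal$ we have $\tau\|\Esf\|\le21/q\le1$. Let $\Usf$ be multiplication by the matrix $\overline U$ on $\Cbb^n\otimes L^2(\Ucal_n)$.

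\subsection{A truncated heat kernel}

We start from the fact that the heat kernel is a coherent state, as in \cite{HM}.

\begin{lemma}\label{heat}
There is a class function $f\in\Fcal$ of norm one such that
\[\Usf^*e^{\tau(\Esf-n/2)}(x\otimes f)=x\otimes f+\Delta x\qquad(x\in\Cbb^n),\]
where $\|\Delta\|\le2/\Lambda$ and $(1\otimes f^*)\Delta$ is a scalar.
\end{lemma}
\begin{proof}
Let $p=e^{-\tau\Cas/2}\delta_1$, where $\delta_1$ is the Dirac mass at the identity. We have $\Cas'\Usf=\Usf\Cas$ and $\Usf(x\otimes\delta_1)=x\otimes\delta_1$. By \eqref{cas}, it follows that $\Usf(x\otimes p)=e^{\tau(\Esf-n/2)}(x\otimes p)$.

Let $h(\lambda)$ be the function $2-\|\ell\|_\infty/\Lambda$, truncated to $[0,1]$. Write $h$ and $h'$ for the corresponding central operators of $\pi$ and of $\overline U\otimes\pi$. Then $h'\Usf=\Usf h$ and $\|h-h'\|\le1/\Lambda$. Since $h$ commutes with $\Esf$,
\[\Usf^*e^{\tau(\Esf-n/2)}(x\otimes hp)=\Usf^*h\,\Usf(x\otimes p)=x\otimes hp+\Usf^*(h-h')\Usf(x\otimes p).\]
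Take $f=hp/\|hp\|$. The matrix $(1\otimes f^*)\Delta$ is invariant under conjugation, hence scalar. It remains to show that $\|hp\|^2\ge\|p\|^2/2$.

By Weyl's dimension formula, the squared norms of the components of $p$ are proportional to $\prod_{i<j}(\ell_i-\ell_j)^2e^{-\tau\sum\ell_i^2}$. Regard this as a probability on $(\mathbb Z+\frac{n+1}2)^n$. Given $\ell_2,\dots,\ell_n$, the weight of $\ell_1=x$ is $\Pi(x)^2e^{-\tau x^2}$, where $\Pi(x)=\prod_{j\ge2}(x-\ell_j)$. The $(n-1)$-th difference of $\Pi$ with step $q$ is $(n-1)!\,q^{n-1}$. So each of the $q$ progressions of step $q$ in $[0,nq)$ contains a point where $|\Pi|\ge(n-1)!\,(q/2)^{n-1}$. The total weight is therefore at least $qe^{-n}(n-1)!^2(q/2)^{2n-2}$.

If $|x|=\|\ell\|_\infty$, then $|\Pi(x)|\le(2|x|)^{n-1}$. Write $|x|=ynq$ and use $(n-1)!\ge n^{n-1}e^{-n}$. We get
\[\mathbb P\big(|\ell_1|=\|\ell\|_\infty>\Lambda\big)\le\frac1q\sum_{|x|>\Lambda}\big(16e^3y^2e^{-y^2}\big)^n\le\frac1q\sum_{|x|>\Lambda}e^{-|x|/q}\le4e^{-10n}.\]
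Hence $\mathbb P(\|\ell\|_\infty>\Lambda)\le1/2$, as required.
\end{proof}

\subsection{Compression of equivariant maps}

Let $D_\epsilon(X)=(1-\epsilon)X+\epsilon\Tr(X)1/n$. Given $\phi:M_n\to M_m$, let $\Phi^0(X)$ be the compression to $\Fcal\otimes\Cbb^m$ of multiplication by $\phi(U^*XU)$. This is the construction of \cite[Section 5]{BCS}. The map $\Phi^0$ is equivariant of degree at most $k$. Its Choi matrix is the compression of $\Usf C_\phi\Usf^*$, so it is $t$-positive whenever $\phi$ is. Let $K$ be the isometry $\xi\mapsto f\otimes\xi$.

\begin{theorem}\label{toep}
There is $\epsilon\lesssim n^4/k^2$, depending only on $n$ and $k$, such that $K^*\Phi^0(\cdot)K=\phi\circ D_\epsilon$ for every $\phi$.
\end{theorem}
\begin{proof}
Since $f$ is a class function, $\int|f|^2\,U^*XU\,dU=D_\epsilon(X)$, where
\[\epsilon=\frac{n^2}{n^2-1}\int|f|^2\Big(1-\frac{|\Tr U|^2}{n^2}\Big)dU\le\frac2n\int|f|^2\,\|U-1\|_2^2\,dU .\]
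By Lemma \ref{heat}, $\|(\Usf^*-1)(x\otimes f)\|\lesssim\|x\|/q$. Summing over a basis gives $\epsilon\lesssim q^{-2}$.
\end{proof}

\subsection{A deformation for large $t$}

\begin{lemma}\label{gen}
Let $C$ be the Choi matrix of a $t$-positive equivariant map $\Phi$. If $z$ is a unit vector of Schmidt rank at most $t$ and $C[z]=0$, then $(\Esf C+C\Esf)[z]\ge-2(n-t)\|C\|$.
\end{lemma}
\begin{proof}
By invariance we may assume $z\in\Cbb^t\otimes H$. Then $Cz$ is orthogonal to $\Cbb^t\otimes H$, so
\[(\Esf C+C\Esf)[z]=2\operatorname{Re}\sum_{a\le t<b}g_{ab},\qquad g_{ab}=\la(e_{ba}\otimes E_{ba})z,Cz\ra .\]
The operator $F=E_{ba}-e_{ab}$ and its adjoint commute with $C$, and $Fz=E_{ba}z$. Hence $C[E_{ba}z]=\la F^*Fz,Cz\ra=-g_{ab}$.

The vector $((1+\theta e_{ba})\otimes(1+\bar\theta E_{ba}))z$ has Schmidt rank at most $t$, so $C$ is nonnegative on it. Averaging over the phase of $\theta$, the coefficient of $|\theta|^2$ gives $C[e_{ba}z]+C[E_{ba}z]+2g_{ab}\ge0$. Thus $g_{ab}\ge-C[e_{ba}z]\ge-\|C\|\,\|e_{aa}z\|^2$. Now sum over $a$ and $b$.
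\end{proof}

\begin{theorem}\label{flow}
Let $n/2<t<n$. Suppose that $0\le C_\phi[z]\le1$ for all unit vectors $z$ of Schmidt rank at most $t$. Then there are a $t$-positive equivariant map $\Phi$ with values in $\mathcal B(\Fcal\otimes\Cbb^m)$ and a number $\alpha\ge1/2$ such that
\[\|K^*C_\Phi K-\alpha C_\phi\|\lesssim\frac{n-t}n\,\frac{n^4}{k^2}.\]
\end{theorem}
\begin{proof}
Applying \eqref{psd} to $C_\phi$ and to $1-C_\phi$ gives $\|C_\phi\|\le3$. For $0\le s\le\tau$, put $C_s=e^{s\Esf}C_{\Phi^0}e^{s\Esf}$. This operator is invariant and has norm at most $3e^2$. Let $w(s)$ be the minimum of $C_s[z]$ over unit vectors of Schmidt rank at most $t$. The function $w$ is Lipschitz and $w(0)\ge0$.

Where $w$ is differentiable, $w'=(\Esf C_s+C_s\Esf)[z]$ for a minimizer $z$. Lemma \ref{gen}, applied to $C_s-w(s)$, gives
\[w'\ge-12e^2(n-t)-2\|\Esf\|\,|w| .\]
By Gr\"onwall's inequality, $w(\tau)\ge-\gamma$ for some $0\le\gamma\lesssim\tau(n-t)$. So $C_\Phi=C_\tau+\gamma$ defines a $t$-positive equivariant map.

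Let $\vartheta=(1\otimes f^*)\Delta$, so that $|\vartheta|\le2/\Lambda$. By Lemma \ref{heat},
\[K^*C_\tau K=e^{\tau n}\big((1+2\operatorname{Re}\vartheta)\,C_\phi+\Delta^*C_\phi\Delta\big).\]
The error is $O(\gamma+\Lambda^{-2})=O((n-t)/(nq^2))$.
\end{proof}

\section{Resolvent estimates for equivariant maps}\label{s4}

In this section $\pi$ has degree at most $k$. We fix $\mu\ge n$ and $u=\pm i\mu$, and put
\[R=(u-\Esf)^{-1},\qquad Y=R-\frac1u,\qquad\eta=\frac{k+2n^2}{n\mu}.\]
Taking adjoints changes the sign of $u$. The operator $\Esf$ may have a few eigenvalues of order $k$, and the resolvent serves to cut them off.

\subsection{Identities for the resolvent}

The second identity below is a form of the quantum Liouville formula for Yangians, see \cite{Mo}.

\begin{lemma}\label{res}
We have
\begin{gather}
uR_{ij}-\sum_aE_{ia}R_{aj}=\delta_{ij},\qquad(u-n)R_{ij}-\sum_aE_{aj}R_{ia}=\delta_{ij}(1-\Tr_nR),\label{R12}\\
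\|R\|,\ \|R^\Gamma\|,\ \|Y\|,\ \|Y^\Gamma\|\lesssim1/\mu,\qquad\sum_{i,j}Y_{ij}^*Y_{ij}\le\eta n/\mu^2 .\label{Rb}
\end{gather}
For every map $\Phi$ that is equivariant for $\pi$,
\begin{equation}\label{Rc}
[R_{ai},\Phi_{ib}]=\sum_cR_{ac}\Phi_{cb}R_{ii}-\sum_cR_{ab}\Phi_{ic}R_{ci}.
\end{equation}
\end{lemma}
\begin{proof}
The first identity is $(u-\Esf)R=1$. The entries of $R$ satisfy \eqref{cov}, so $\sum_a[E_{aj},R_{ia}]=\delta_{ij}\Tr_nR-nR_{ij}$. Together with $R(u-\Esf)=1$, this gives the second identity. It says that $(u-n-\Esf^\Gamma)R^\Gamma=1\otimes(1-\Tr_nR)$, whence $\|R^\Gamma\|\le2/\mu$. Next, $Y=\Esf R/u$ gives $Y^*Y\le|\Esf|/\mu^3$, and we apply Lemma \ref{trace}. Finally, \eqref{Rc} follows from $[R,\Phi_{ib}]=R[\Esf,\Phi_{ib}]R$ and \eqref{cov}.
\end{proof}

\subsection{Quadratic estimates}

Let $\Psi$ be $t$-positive, let $N=\Psi(1)$, and let $X=(x_{ij})$ be an $n\times n$ matrix of vectors of $H$. We define $\Tr X=\sum x_{ii}$, $N[X]=\sum N[x_{ij}]$ and
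\begin{gather*}
C_\Psi[X]=\sum_{a,i,j}\la x_{ia},\Psi_{ij}x_{ja}\ra,\qquad C_\Psi^\Gamma[X]=\sum_{a,i,j}\la x_{ai},\Psi_{ji}x_{aj}\ra,\\
(\psi|X)_\Psi=\sum_{i,j}\la\psi,\Psi_{ij}x_{ji}\ra,\qquad Q_\Psi(X)=3N[X]+tC_\Psi[X]+C_\Psi^\Gamma[X].
\end{gather*}
Thus $C_\Psi$ is evaluated on the columns of $X$, and $C_\Psi^\Gamma$ on its rows. By \eqref{psd}, $Q_\Psi$ is the sum of the three nonnegative forms $N$, $tC_\Psi+N$ and $C_\Psi^\Gamma+N$. For a block matrix $Z$, we write $Z\psi$ for the matrix of vectors $(Z_{ij}\psi)$.

\begin{lemma}\label{cs}
We have $|(\psi|X)_\Psi|^2\le\frac2t\,N[\psi]\,Q_\Psi(X)$.
\end{lemma}
\begin{proof}
Let $g,h$ be independent $n\times t$ standard complex Gaussian matrices, and write $C=C_\Psi$. The function $\theta\mapsto(g+e^{i\theta}h)^*C(g+e^{i\theta}h)$ is nonnegative. Its mean is $D=g^*Cg+h^*Ch$, and $g^*Ch$ is one of its Fourier coefficients. Hence $|\la\xi,g^*Ch\,\xi'\ra|^2\le D[\xi]D[\xi']$.

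For $\alpha\le t$, take $\xi_\alpha=e_\alpha\otimes\psi$ and $\xi'_\alpha=h^*Xg\,e_\alpha$. Wick's formula gives
\begin{gather*}
\Ebb\sum_\alpha\la\xi_\alpha,g^*Ch\,\xi'_\alpha\ra=t^2(\psi|X)_\Psi,\qquad\Ebb\sum_\alpha D[\xi_\alpha]=2tN[\psi],\\
\Ebb\sum_\alpha D[\xi'_\alpha]=t^3C[X]+2t^2N[X]+tC^\Gamma[X]\le t^2Q_\Psi(X).
\end{gather*}
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

Let $1=P_1+P_2$ be a decomposition into coordinate projections, where $P_2=0$ is allowed. We write $i\in P_p$ when $P_pe_i=e_i$, and $X_{pq}=P_pXP_q$. For $\kappa\ge1$, put
\begin{equation}\label{weights}
B=P_1+\kappa P_2,\qquad\Psi=\Phi(B^{1/2}\cdot B^{1/2}),\qquad N=\Phi(B),\qquad L=n\sqrt\kappa/\mu .
\end{equation}

\begin{lemma}\label{apriori}
There is an absolute constant $c_1>0$ with the following property. Let $\Phi$ be $t$-positive and equivariant, assume $L\sqrt{t/n}\le c_1$, and let $X=R\psi$. Then
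\[
\sum_{p,q}Q_\Psi(X_{pq})\lesssim\frac{nN[\psi]}{\mu^2},\qquad
\sum_p\big(t|C_\Psi[P_pX]|+|C_\Psi^\Gamma[XP_p]|\big)\lesssim(1+L)\sqrt{\frac tn}\;\frac{nN[\psi]}{\mu^2}.
\]
\end{lemma}
\begin{proof}
Call the two sums $\Sigma$ and $\Sigma'$, and put $T=\mu^{-1}(nN[\psi]\Sigma)^{1/2}$. We have $N[X]\le\Sigma\le3N[X]+\Sigma'$. Also $N[\Tr X]$ and $N[\Tr X_{pp}]$ are at most $n\Sigma$.

Apply the first identity in \eqref{R12} to $\psi$, pair it with $Nx_{ij}$, sum, and take imaginary parts. By \eqref{cov}, $[N,\Esf]=(\kappa-1)(P_2C_\Phi P_1-P_1C_\Phi P_2)$. So
\[\mu N[X]\le|\la\Tr X,N\psi\ra|+\sqrt\kappa\,\Big|\sum_j\la P_2Xe_j,C_\Psi P_1Xe_j\ra\Big| .\]
In the last sum we may replace $C_\Psi$ by $C_\Psi+N/t\ge0$, so its modulus is at most $\Sigma/t$. Hence $N[X]\le T+L\Sigma/n$.

The second identity in \eqref{R12} reads $(u-n)x_{ja}-\sum_cE_{ca}x_{jc}=\delta_{ja}\psi'$, with $\psi'=\psi-\Tr X$. Apply $\la x_{ia},\Phi_{ij}\,\cdot\,\ra$ and sum over all $a$ and over $i,j\in P_p$. By \eqref{cov},
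\[\sum_{i,j\in P_p}\sum_{a,c}\la x_{ia},[E_{ca},\Phi_{ij}]x_{jc}\ra=2i\operatorname{Im}(\Tr X_{pp}|P_pX)_\Phi .\]
Taking imaginary parts therefore gives
\[\mu\,|C_\Phi[P_pX]|\le|(\psi'|X_{pp})_\Phi|+|(\Tr X_{pp}|P_pX)_\Phi| .\]
In the same way, apply $\la x_{ai},\Phi_{ji}\,\cdot\,\ra$ to $ux_{aj}-\sum_cE_{ac}x_{cj}=\delta_{aj}\psi$. This gives
\[\mu\,|C^\Gamma_\Phi[XP_p]|\le|(\psi|X_{pp})_\Phi|+|(\Tr X_{pp}|XP_p)_\Phi| .\]

Put $b_1=1$ and $b_2=\kappa$, and multiply these two inequalities by $b_p$. We have $(\cdot|X_{pq})_\Psi=\sqrt{b_pb_q}\,(\cdot|X_{pq})_\Phi$. So Lemma \ref{cs} yields
\[\Sigma'\lesssim\frac t\mu\sqrt{\frac\Sigma t}\,\Big(N[\psi]^{1/2}+\sqrt{\kappa n\Sigma}\Big)=\sqrt{\frac tn}\,(T+L\Sigma).\]
Altogether $\Sigma\lesssim T+L\sqrt{t/n}\,\Sigma$. If $c_1$ is small, then $\Sigma\lesssim T$. Both claims follow.
\end{proof}

\subsection{Random matrix coefficients}

\begin{lemma}\label{gue}
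For all $n_1,d\ge1$ there are $m$ and a Hermitian matrix $S=\sum s_{ab}\otimes e_{ab}\in M_m\otimes M_{n_1}$ such that $\Tr S=0$, $\Tr S^2\ge mn_1^2/2$ and
\[\Big\|\sum s_{ab}\otimes G_{ab}\Big\|^2\le4\Big\|\sum G_{ab}^*G_{ab}\Big\|+4\Big\|\sum G_{ab}G_{ab}^*\Big\|\]
for all rectangular matrices $G_{ab}$ with at most $d$ rows and columns.
\end{lemma}
\begin{proof}
Let $S$ be a GUE matrix with entries of variance $1/m$. By the theorem of Haagerup and Thorbj\o rnsen \cite{HT}, $\|\sum s_{ab}\otimes G_{ab}\|$ converges almost surely to $\|\sum(l_{ab}+l_{ba}^*)\otimes G_{ab}\|$ as $m\to\infty$, where the $l_{ab}$ are free creation operators. This limit is at most $\|\sum G_{ab}^*G_{ab}\|^{1/2}+\|\sum G_{ab}G_{ab}^*\|^{1/2}$. These are norms on a fixed finite-dimensional space, so the convergence is uniform on bounded sets. Also $\Tr S^2/(mn_1^2)\to1$. Take $m$ large, and replace $s_{ab}$ by $s_{ab}\oplus(-s_{ab})$.
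\end{proof}

Take $n_1=\operatorname{rank}P_1$ and $d=n\dim\Fcal_{k+1}$, and extend $S$ by zero to $M_m\otimes M_n$. Put $\hat S=\sum e_{ab}\otimes s_{ba}$. Then $\|S\|^2,\|\hat S\|^2\le8n$. We let $\Phi$ and $\pi$ act on $\Cbb^m\otimes H$, where they commute with the $s_{ab}$.

\begin{lemma}\label{dress}
Let $\Phi$ be unital, $t$-positive and equivariant, with $t\le n/2$. Let $Z$ be $R$, $Y$ or one of their blocks, and put $\zeta=\|\sum Z_{ij}^*Z_{ij}\|+t/\mu^2$. Then, for $\psi\in\Cbb^m\otimes H$,
\[Q_\Psi(Z\hat S\psi)+Q_\Psi(\hat SZ\psi)\lesssim n\big(Q_\Psi(Z\psi)+\zeta\|\psi\|^2\big).\]
\end{lemma}
\begin{proof}
The columns of $Z\hat S\psi$ are obtained from those of $Z\psi$ by applying $S$. So the nonnegative forms $N$ and $tC_\Psi+N$ are multiplied by at most $8n$. The same holds for $N$ and $C_\Psi^\Gamma+N$ on the rows of $\hat SZ\psi$. It remains to bound $tC_\Psi[\hat SZ\psi]$ and $C_\Psi^\Gamma[Z\hat S\psi]$ from above. Since $B=1$ on the support of $\hat S$, we may replace $\Psi$ by $\Phi$ in both.

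Let $C_0\ge0$ be the compression of $C_\Phi$ to $\Cbb^t\otimes H$. For $\alpha\le t$, define
\[(J_\alpha\psi)(U)=C_0^{1/2}\big(e_\alpha\otimes\pi(U)^*\psi\big).\]
Each $J_\alpha$ intertwines $\pi$ with a multiple of the left regular representation on $\Fcal_k$, and $\sum_\alpha\|J_\alpha\psi\|^2=\frac tn\|\psi\|^2$. In particular $J_\alpha Z_{ai}=Z'_{ai}J_\alpha$, where $Z'$ is the matrix $Z$ built from $\Fcal_k$.

Let $P$ be the projection onto $\overline U\Cbb^t$. By invariance, $C_\Phi[P\xi]=\|\sum_{\alpha,b}U_{b\alpha}(J_\alpha\xi_b)(U)\|^2$ for $\xi=\sum e_b\otimes\xi_b$. Integrating over $U$ and using \eqref{avg}, we get
\[tC_\Phi[\hat SZ\psi]\le\frac{2n^2}t\,\Ebb\,C_\Phi[P\hat SZ\psi]\le2n\,\Big\|\sum_{a,b}s_{ab}\otimes G_{ab}\Big\|^2\|\psi\|^2 .\]
Here $G_{ab}:\Cbb^t\otimes\Fcal_k\to\Cbb^n\otimes\Fcal_{k+1}$ has entries $(G_{ab})_{i\alpha}=U_{b\alpha}Z'_{ai}$.

The columns of $U$ are orthonormal. Hence $\|\sum G_{ab}^*G_{ab}\|\le\|\sum Z'^*_{ai}Z'_{ai}\|$ and $\|\sum G_{ab}G_{ab}^*\|\le t\|Z'^\Gamma\|^2$. Only the constituents of $\pi$ matter here, so we may restrict $Z'$ to them. Then both norms are $O(\zeta)$, and Lemma \ref{gue} gives $tC_\Phi[\hat SZ\psi]\lesssim n\zeta\|\psi\|^2$.

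The matrix $C_\Phi^\Gamma$ is the Choi matrix of a positive map and commutes with $U\otimes\pi(U)$. So the same argument bounds $C_\Phi^\Gamma[Z\hat S\psi]$, with $t$, $U_{b\alpha}$, $Z$ and $s_{ab}$ replaced by $1$, $\overline{U_{b1}}$, $Z^\Gamma$ and $s_{ba}$.
\end{proof}

\section{Application to entanglement detection}\label{s5}

Let $\SN_t(m,n)$ be the set of states on $\Cbb^m\otimes\Cbb^n$ with Schmidt number at most $t$. We measure the distance to this set by the robustness
\[\rob_t(\rho)=\min\{\epsilon\in[0,1]\,;\ (1-\epsilon)\rho+\epsilon\sigma\in\SN_t(m,n)\text{ for some }\sigma\in\SN_t(m,n)\}.\]
For $t=1$ this is a normalization of the robustness of Vidal and Tarrach \cite{VT}. See \cite{Cl} for variants with $t>1$. Call a Hermitian matrix $W$ a \emph{bounded witness} if $0\le\Tr W\sigma\le1$ on $\SN_t(m,n)$. By the Hahn--Banach theorem,
\begin{equation}\label{dual}
\frac{\rob_t(\rho)}{1-\rob_t(\rho)}=\max\{-\Tr W\rho\,;\ W\text{ a bounded witness}\}.
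\end{equation}
We say that a Hermitian matrix $\rho\in M_m\otimes M_n$ is \emph{undetected} if $(i_m\otimes\Phi)(\rho)\ge0$ for every $t$-positive equivariant map $\Phi$ of degree at most $k$. Let $\varepsilon_k(m,n,t)$ be the largest robustness of an undetected state, and put $\varepsilon_k(n,t)=\sup_m\varepsilon_k(m,n,t)$.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that, for all $1\le t<n$ and all $k\ge1$,
\[c\,\frac{n-t}n\min\Big\{1,\frac{n^4}{k^2}\Big\}\le\varepsilon_k(n,t)\le C\,\frac{n-t}n\min\Big\{1,\frac{n^4}{k^2}\Big\}.\]
\end{theorem}

We prove the upper bound first, and then the lower bound in three ranges of the parameters. For the lower bounds, note that the identity map has degree one, so an undetected matrix $\rho_0$ is positive semi-definite. By \eqref{dual}, if $W$ is a bounded witness with $\Tr W\rho_0<0$, then
\begin{equation}\label{lower}
\varepsilon_k(m,n,t)\ge\tfrac12\min\{1,\,-\Tr W\rho_0/\Tr\rho_0\}.
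\end{equation}

\subsection{Proof of the upper bound}\label{s51}

By \eqref{avg}, the channel $D_\epsilon$ with $\epsilon=n(n-t)/(n^2-1)$ has Kraus operators of rank $t$. Hence every state has $\rob_t(\rho)\lesssim(n-t)/n$. This settles the case $k<525n^2$. Now let $k\ge525n^2$, and let $\rho$ be an undetected state.

Suppose $t\le n/2$, and take $\epsilon$ from Theorem \ref{toep}. We may assume $\epsilon\le1$. Then $(i_m\otimes\phi\circ D_\epsilon)(\rho)\ge0$ for every $t$-positive $\phi:M_n\to M_m$. So $(i_m\otimes D_\epsilon)(\rho)\in\SN_t(m,n)$, and $\rob_t(\rho)\le\epsilon$.

Suppose $t>n/2$, and let $W$ be a bounded witness. Let $\phi$ be the map whose Choi matrix is the transpose of $W$, with the two factors exchanged. Take $\Phi$ from Theorem \ref{flow}, and evaluate $(i_m\otimes K^*\Phi K)(\rho)\ge0$ on the unnormalized Bell vector. This gives $-\Tr W\rho\lesssim\frac{n-t}n\frac{n^4}{k^2}$, and \eqref{dual} concludes the proof.\qed

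\subsection{The lower bound for small $t$}

\begin{proposition}\label{A}
There is an absolute constant $c_0>0$ such that $\varepsilon_k(n,t)\gtrsim\min\{1,n^4/k^2\}$ whenever $t\le c_0n$.
\end{proposition}
\begin{proof}
Let $P_1$ have rank $n_1=\lfloor n/2\rfloor$, put $n_2=n-n_1$, and take $S$ as in Section \ref{s4}. We will choose absolute constants $L\ge1$, $\eta\le1$ and $c_0\le\min\{1/2,c_1^2/L^2\}$. Put $\mu=(k+2n^2)/(\eta n)$ and $\kappa=(L\mu/n)^2$, and use the notation \eqref{weights}. We claim that
\[\rho_0=1_m\otimes B-\frac{40\sqrt t}n\,S\]
is undetected. Let $\Phi$ be unital, $t$-positive and equivariant of degree at most $k$. Let $\psi\in\Cbb^m\otimes H$ be a unit vector, and put $\nu=\Phi(B)[\psi]\ge1$.

Apply Lemma \ref{apriori} with the weight $\kappa$ and with the weight $1$, and then apply Lemma \ref{dress}. We get
\begin{gather}
Q_\Psi(P_2R^*\hat S\psi)+Q_\Psi(\hat SRP_2\psi)\lesssim n^2\nu/\mu^2,\label{e1}\\
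Q_\Phi(R^*\hat S\psi)\lesssim n^2/\mu^2,\qquad Q_\Phi(RP_2\psi)\lesssim n/\mu^2.\label{e2}
\end{gather}
Next, for either sign of $u$,
\[C_\Phi[Y\psi]=C_\Phi[R\psi]-2\operatorname{Re}\big((\psi|R\psi)_\Phi/\bar u\big)+1/\mu^2,\]
and the same identity holds for $C_\Phi^\Gamma$. Use Lemma \ref{apriori} with the trivial decomposition, and Lemma \ref{cs}. They give $tC_\Phi[Y\psi]+C_\Phi^\Gamma[Y\psi]\lesssim\sqrt{tn}/\mu^2$. So \eqref{Rb} and Lemma \ref{dress} yield
\begin{equation}\label{e3}
Q_\Phi(Y^*\hat S\psi)\lesssim\big(\eta+\sqrt{t/n}\big)\,n^2/\mu^2 .
\end{equation}

We now evaluate
\[\Gcal=\sum_{a,b\in P_1}\sum_{i\in P_2}\la\psi,s_{ab}[R_{ai},\Phi_{ib}]\psi\ra\]
in two ways. Splitting the commutator gives $\Gcal=\overline{(\psi|P_2R^*\hat S\psi)_\Phi}-(\psi|\hat SRP_2\psi)_\Phi$. Both matrices are off-diagonal blocks, so passing from $\Phi$ to $\Psi$ multiplies each term by $\sqrt\kappa$. By Lemma \ref{cs} and \eqref{e1},
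\[|\Gcal|\lesssim\frac{n\nu}{\sqrt{t\kappa}\,\mu}=\frac{n^2}{\sqrt t\,\mu^2}\cdot\frac\nu L .\]
On the other hand, \eqref{Rc} gives
\[\Gcal=\overline{(\omega|R^*\hat S\psi)_\Phi}-(\chi|RP_2\psi)_\Phi,\qquad\omega=\sum_{i\in P_2}R_{ii}\psi,\quad\chi=\sum_{a,b\in P_1}s_{ab}^*R_{ab}^*\psi .\]
Lemma \ref{gue}, applied on each irreducible subspace, gives $\|\chi\|\lesssim\sqrt n/\mu$. By \eqref{Rb}, $\|\omega-\frac{n_2}u\psi\|\le\sqrt\eta\,n/\mu$. Write $R^*=1/\bar u+Y^*$, and note that $(\psi|\hat S\psi)_\Phi=(i_m\otimes\Phi)(S)[\psi]$. Lemma \ref{cs}, \eqref{e2} and \eqref{e3} then give
\[\Gcal=-\frac{n_2}{\mu^2}\,(i_m\otimes\Phi)(S)[\psi]+O\Big(\frac{n^2}{\sqrt t\,\mu^2}\big(\sqrt\eta+(t/n)^{1/4}\big)\Big).\]
Comparing the two evaluations, we obtain
\[\big|(i_m\otimes\Phi)(S)[\psi]\big|\lesssim\Big(\frac1L+\sqrt\eta+c_0^{1/4}\Big)\frac n{\sqrt t}\,\nu .\]
Choose $L$ large, and then $\eta$ and $c_0$ small. The left side is then at most $n\nu/(40\sqrt t)$, which proves the claim.

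Let $P\le P_1$ be a projection of rank at most $t$. Lemma \ref{gue} with $G_{ab}=Pe_{ab}P$ gives $\|PSP\|\le\sqrt{8t}$. So $W=\frac12(1_m\otimes P_1+S/\sqrt{8t})$ is a bounded witness. Since $n_1\ge n/3$,
\[\Tr W\rho_0\le\frac{mn_1}2\Big(1-\frac{20n_1}{\sqrt8\,n}\Big)\le-\frac{mn_1}2,\qquad\Tr\rho_0\le mn\kappa .\]
By \eqref{lower}, $\varepsilon_k(n,t)\gtrsim1/\kappa\gtrsim\min\{1,n^4/k^2\}$.
\end{proof}

\subsection{The lower bound for $t\ge2$}

\begin{proposition}\label{B}
If $2\le t<n$, then $\varepsilon_k(n,n,t)\gtrsim\frac{t(n-t)}{n^2}\min\{1,t^4/k^2\}$.
\end{proposition}
\begin{proof}
Let $r=\max\{1,\lfloor t/4\rfloor\}$, so that $t/8\le r\le t/2$ and $n-2r\ge n/3$. Let $1=P_1+P_2+P_3$ be coordinate projections of ranks $r$, $r$ and $n-2r$, and put $P_0=P_1+P_2$. Let $A=(1+P_2)^{1/2}$, $b_1=1$ and $b_2=2$.

Choose a uniformly random projection $Z\le P_0$ of rank $r$. Then choose a uniformly random projection $P'\le1-Z$ of rank $t-r$, and put $P=Z+P'$. Let $v_P=\sum\overline{P_{ia}}\,e_a\otimes e_i$, and consider
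\[\rho_0=(1\otimes A)\big(\Ebb\,v_Pv_P^*-\theta\,P_3\otimes P_0\big)(1\otimes A).\]
Let $\Phi$ be $t$-positive and equivariant of degree at most $k$, and put $\Psi=\Phi(A\cdot A)$. Given vectors $\psi_1,\dots,\psi_n\in H$, let
\[z_P=\sum_aPe_a\otimes\psi_a,\qquad\Ecal=\Ebb\,C_\Psi[z_P],\qquad\psi=\sum_{a\in P_3}e_a\otimes\psi_a,\qquad\nu=\Psi(P_0)[\psi].\]
The matrix $\rho_0$ is undetected if $\Ecal\ge\theta\nu$ always holds. We may assume $\nu>0$.

\emph{Step 1: small $\Ecal$ makes $\psi$ an approximate eigenvector.}
From now on, matrices of vectors are indexed by the range of $P_0$. On this corner $\Psi$ is completely positive, because $2r\le t$. Let $X=\sum_{a\in P_3}e_a\otimes X^a$ be such a matrix, and put $w=\sum_{a\in P_3}ZX^aP_0Pe_a$.

Apply \eqref{avg} on the range of $1-Z$. For $j\in P_0$, $a\in P_3$ and all $j',a'$, it gives
\[\Ebb_{P'}\,\overline{P_{ja}}P_{j'a'}=\sigma^2\delta_{aa'}(1-Z)_{j'j},\qquad\sigma^2=\frac{(t-r)(n-t)}{(n-r)((n-r)^2-1)}\asymp\frac{t(n-t)}{n^3}.\]
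Therefore
\[\Ebb_{P'}\la C_\Psi z_P,w\ra=\sigma^2\big(\psi|ZX(P_0-Z)\big)_\Psi,\qquad\Ebb_{P'}C_\Psi[w]=\sigma^2C_\Psi[ZX(P_0-Z)]\le\sigma^2C_\Psi[ZX].\]
Both $w$ and $z_P$ lie in $P\Cbb^n\otimes H$, where $C_\Psi\ge0$. So we may apply the Cauchy--Schwarz inequality and average over $Z$. By \eqref{avg}, $\Ebb\,ZX(P_0-Z)=\frac{r^2}{4r^2-1}(X-\frac{\Tr X}{2r}P_0)$. With $\delta=\sigma^{-1}\sqrt{\Ecal/\nu}$, we get
\begin{equation}\label{rigid}
\Big|(\psi|X)_\Psi-\frac{\la\psi,\Psi(P_0)\Tr X\ra}{2r}\Big|\lesssim\delta\sqrt\nu\,\Big(C_\Psi[X]+\frac{\Psi(P_0)[X]}r\Big)^{1/2}.
\end{equation}

\emph{Step 2: the uncertainty principle.}
We apply Section \ref{s4} to the restriction of $\Phi$ to the corner of $P_0$, with $n$ and $t$ both replaced by $2r$ and with $\kappa=1$. Take $\mu=(k+8r^2)/(2r\eta)$, where $\eta$ is a small absolute constant. Note that $\Phi(P_0)\le\Psi(P_0)\le2\Phi(P_0)$, and that $\Phi(P_0)$ commutes with the entries of $R$.

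Let $X=R\psi$. Lemma \ref{apriori} gives $Q_\Phi(X_{pq})\lesssim r\nu/\mu^2$. By \eqref{Rb}, $\Tr X_{pp}=\frac ru\psi+\omega_p$ with $\Phi(P_0)[\omega_p]\lesssim\eta r^2\nu/\mu^2$. Hence \eqref{rigid} yields
\begin{equation}\label{eigen}
(\psi|X_{pq})_\Phi=\delta_{pq}\Big(\frac\nu{2b_pu}+O\Big(\frac{\sqrt\eta\,\nu}\mu\Big)\Big)+O\Big(\frac{\delta\nu}\mu\Big).
\end{equation}
The same holds for $\tilde X=R^*\psi$, with $\bar u$ in place of $u$.

Consider $\Gcal=\sum_{a\in P_1,\,i\in P_2}\la\psi,[R_{ai},\Phi_{ia}]\psi\ra$. On the one hand, $\Gcal=\overline{(\psi|\tilde X_{21})_\Phi}-(\psi|X_{12})_\Phi=O(\delta\nu/\mu)$. On the other hand, \eqref{Rc}, Lemma \ref{cs} and \eqref{eigen} give
\[\Gcal=\overline{(\Tr X_{22}|\tilde XP_1)_\Phi}-(\Tr\tilde X_{11}|XP_2)_\Phi=-\frac{r\nu}{2\mu^2}\Big(\frac1{b_1}-\frac1{b_2}\Big)+O\Big((\delta+\sqrt\eta)\frac{r\nu}{\mu^2}\Big).\]
For small $\eta$ this forces $\delta\gtrsim r/\mu$. So $\rho_0$ is undetected for some $\theta\asymp\sigma^2r^2/\mu^2$.

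\emph{Step 3: the witness.}
Let $\Omega=\sum e_a\otimes e_a$. Since $A\ge1$, the matrix $W=(1\otimes A^{-1})(1-\Omega\Omega^*/t)(1\otimes A^{-1})$ is a bounded witness. We have $\|v_P\|^2=\la\Omega,v_P\ra=t$ and $(P_3\otimes P_0)\Omega=0$. Hence $\Tr W\rho_0=-2r(n-2r)\theta$, while $\Tr\rho_0\le2t$. By \eqref{lower}, $\varepsilon_k(n,n,t)\gtrsim n\theta$, which is the stated bound.
\end{proof}

\subsection{The lower bound for a qubit}

We use the following result of Ha and Kye \cite[Section 3]{HK}, which extends an example of Woronowicz \cite{Wo}. There is an exposed indecomposable positive map $\phi:M_2\to M_4$ such that $\phi(1)$ is invertible and
\begin{equation}\label{span}
\dim\operatorname{span}\{X\otimes h\,;\ X\ge0,\ \phi(X)h=0\}=12 .
\end{equation}

\begin{proposition}\label{Cq}
We have $\varepsilon_k(4,2,1)\gtrsim k^{-2}$.
\end{proposition}
\begin{proof}
We may assume $\phi(1)=1$. For invertible $A$, let $\phi_A(X)=G\phi(AXA^*)G$ with $G=\phi(AA^*)^{-1/2}$. This map is unital and satisfies \eqref{span}. It is extremal, so the commutant of its range is trivial.

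We claim that, for some $A$ and some anti-Hermitian $T$, the map $\phi_A([T,\cdot])$ is not of the form $[p,\phi_A(\cdot)]$ with $p\in M_4$. Suppose otherwise. Exponentiating, we see that for each $A$ the images of the rank-one projections under $\phi_A$ are all similar. In particular $\Tr\phi_A(e_{11})=2$. Let $F=\phi(e_{11})$ and $A=\operatorname{diag}(a,1)$, so that $\phi_A(e_{11})=a^2F(a^2F+1-F)^{-1}$. Letting $a\to\infty$ shows that $F$ has rank $2$. Since $\Tr F=2$ and $F\le1$, it is a projection. So $\phi$ maps projections to projections. It is then a Jordan homomorphism, hence decomposable, which is a contradiction.

Fix such $A$ and $T$, and write $\phi$ for $\phi_A$. By \eqref{span}, the kernel of $X\otimes h\mapsto\phi(X)h$ is spanned by twelve vectors $X_j\otimes h_j$ with $0\le X_j\le1$. Let $\Phi$ be unital, positive and equivariant of degree at most $k$. Let $K:\Cbb^4\to H$ satisfy $\Tr K^*K=1$, and put $\Ecal=\sum_j\Phi(X_j)[Kh_j]$. Then $\|\Phi(X_j)Kh_j\|^2\le\Ecal$.

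The vector $X\otimes h-1\otimes\phi(X)h$ lies in the kernel. So $\Phi(X)K=K\phi(X)+O(\sqrt\Ecal)$ for $\|X\|\le1$. It follows that $[K^*K,\phi(X)]=O(\sqrt\Ecal)$, and hence $K^*K=\frac14+O(\sqrt\Ecal)$. Now compress the identity $[d\pi(T),\Phi(X)]=\Phi([T,X])$ by $K$. Since $\|d\pi(T)\|\le k\|T\|$, we get
\[[K^*d\pi(T)K,\phi(X)]=\tfrac14\phi([T,X])+O(k\sqrt\Ecal).\]
By the claim, $\Ecal\ge\theta$ for some $\theta\asymp k^{-2}$.

This says that $\rho_0=\sum_j\bar h_j\bar h_j^*\otimes X_j-\theta1$ is undetected. Let $\Omega=\sum e_a\otimes e_a$. The functional $\rho\mapsto(i_4\otimes\phi)(\rho)[\Omega]$ is a bounded witness, and its value on $\rho_0$ is $-4\theta$. Apply \eqref{lower}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
The upper bound was proved in Section \ref{s51}. Extending states and witnesses by zero shows that $\varepsilon_k(m,n,t)$ is nondecreasing in $m$ and $n$. If $t\le c_0n$, the lower bound is Proposition \ref{A}. If $t>c_0n$ and $t\ge2$, it follows from Proposition \ref{B}. In the remaining case $t=1$ and $2\le n<1/c_0$, so it follows from Proposition \ref{Cq}.
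\end{proof}

We close with two consequences. The first removes the multiplicities, at a cost that is logarithmic in $m$.

\begin{corollary}
Every state on $\Cbb^m\otimes\Cbb^n$ with $\rob_t(\rho)\ge\epsilon>0$ is detected by a $t$-positive $(a,b)$-unitarily equivariant map with
\[a+b\lesssim n^2\sqrt{\frac{n-t}{n\epsilon}}+\log m .\]
\end{corollary}
\begin{proof}
We have $\epsilon\lesssim(n-t)/n$. So Section \ref{s51} gives a detecting map on $\Fcal\otimes\Cbb^m$ of degree at most $k$, with $k\ge525n^2$ and $k\asymp n^2\sqrt{(n-t)/(n\epsilon)}$. This map commutes with the centre of $\Ucal_n$. It therefore splits according to the value of $\sum\lambda_i$, and one summand detects $\rho$.

All constituents $V_\lambda$ of this summand occur in a single $\overline U^{\otimes a}\otimes U^{\otimes b}$ with $a+b\le k$. Their multiplicities are $m\dim V_\lambda$. Embedding the positive and negative parts of $\lambda$ in symmetric powers of $\Cbb^n\otimes\Cbb^n$ gives $\dim V_\lambda\le2^{k+2n^2}$. Moreover, $(\overline U\otimes U)^{\otimes2j}$ has at least $2^j$ independent invariant vectors. Tensor with this representation for $j=k+2n^2+\lceil\log_2m\rceil$, and extend the map by zero.
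\end{proof}

\begin{corollary}
Fix $m,n,t$ with $2\le t<\min\{m,n\}$, or with $t=1$, $m\ge4$ and $n\ge2$. Then $k^2\varepsilon_k(m,n,t)$ stays between two positive constants. In particular, no finite degree detects all states of Schmidt number larger than $t$.
\end{corollary}
\begin{proof}
Combine the upper bound with Proposition \ref{B} in dimension $t+1$, or with Proposition \ref{Cq}.
\end{proof}

We have not optimized the constants, and we do not determine the dependence of $\varepsilon_k(m,n,t)$ on $m$. In particular, the dimension $m$ in Proposition \ref{A} is allowed to grow with $k$.

\end{document}
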